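\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lbar}{\overline{\ell}}

\begin{document}
\title[Sustainable harvesting with an arbitrary growth law]{Sustainable harvesting in random environments with an arbitrary growth law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest long-run reward that can be obtained by harvesting a population described by a one-dimensional diffusion, assuming only that the population persists. No monotonicity, unimodality, smoothness or moment condition is placed on its coefficients. Both in expectation and as an almost sure lower limit, the value is the larger of two explicit constants: the best reward rate of a reflecting barrier, and a constant determined by the dynamics near zero. The second constant plays no role when the growth curve has a limit at zero, but it can be the larger one in general. For the almost sure upper limit and a positive recurrent population we prove a dichotomy: the value is unchanged if an explicit series converges, and is infinite otherwise. We also show that the finite horizon value grows at the ergodic rate and that, for the usual ecological models, the optimal barrier loses only a bounded amount on every horizon. The results are applied to logistic models and to a model with two stable states.
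\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A large catch today leaves a smaller stock tomorrow, and in a fluctuating environment the stock may need a long time to recover. Maximizing the long-run average catch takes this cost into account without requiring a discount rate. The resulting advice is simple: choose a threshold, leave the population alone below it, and remove any surplus above it. Its justification has rested on a growth curve with a single hump. Growth curves need not look like this; predation, for instance, can create a second hump \cite{LJH78}. We ask how far the advice remains correct for an arbitrary growth law.

Our starting point is the theorem of Alvarez and Hening \cite{AH22}, which followed the study of bounded harvesting rates in \cite{HNUW19}. They consider a diffusion with scale function $S$ and speed measure $m$ whose per-capita growth rate is nonincreasing and whose drift is unimodal. They show that the expected average yield is maximized by reflection at a barrier, with value
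\begin{equation}\label{e:intro}
\ell^*=\sup_{b>0}\frac{1}{S'(b)\,m((0,b))}.
\end{equation}
Under further regularity and moment conditions they obtain the same value for the almost sure lower limit of the average yield. The most general result known to us is due to Liang, Liu and Zervos \cite{LLZ25}. They allow a running reward and a state-dependent price, and treat upper limits both in expectation and pathwise. They assume $C^1$ coefficients, a unimodal reward rate and a stationary moment condition. Unimodality conditions also appear in the recent work of Helmes, Stockbridge and Zhu \cite{HSZ26} on impulse and singular control and of Ekstr\"om, Mata and Saarinen \cite{EMS26} on harvesting quotas.

The statement one would like is that the best barrier gives the value for every persistent population and every one of these criteria. We show that it can fail in two ways, and we give a necessary and sufficient condition for each. We work with a running reward and a state-dependent price, so that the models of \cite{AH22,LLZ25} are special cases.

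First, for every persistent population the value in expectation and for the almost sure lower limit is $\max\{\ell^*,\ell_0\}$, and it is attained (Theorem \ref{t:main}). The constant $\ell_0$ is given by an integral test at zero and measures what can be earned by moving a barrier down to ever lower densities. If the drift has a limit at zero, then $\ell_0\le\ell^*$, so \eqref{e:intro} is the maximal yield whatever the shape of the growth curve. Without such a limit one can have $\ell_0>\ell^*$, even for a bounded drift.

Second, for a positive recurrent population the value for the almost sure upper limit is either the same number or $+\infty$, according as an explicit series converges or diverges (Theorem \ref{t:path}). For the yield and a drift bounded above, the criterion is
\[
\int^\infty\frac{dx}{S(x)}<\infty .
\]
This is weaker than the moment conditions of \cite{AH22,LLZ25}. It fails for some logistic models covered by the main theorem of \cite{AH22}, and for these the barrier is not optimal for the upper limit.

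We also prove that all optimal strategies share one occupation measure when the best barrier is isolated (Theorem \ref{t:unique}). Finally, we answer the question left open in \cite{AH22} of whether the finite horizon value, divided by the horizon, converges to the ergodic value. It always does (Theorem \ref{t:horizon}), and for the usual ecological models the error before division is bounded (Theorem \ref{t:regret}).

Several ingredients come from earlier work. The solution of the ergodic free boundary problem is typically unbounded from below \cite{CHS22,LLZ25}, and the idea of using instead supersolutions at a rate above the optimal one is taken from \cite{LLZ25}. We obtain these supersolutions from a running supremum, which requires no shape condition. Strategies that abandon one barrier for a lower one are known in discounted problems (see \cite{Jon23}). Pathwise ergodic criteria in singular control were studied in \cite{JZ06}, and the links with discounted and finite horizon problems go back to \cite{Kar83}. The integral above is of the type in Motoo's test for the growth of an uncontrolled diffusion \cite{Mot59}, and our pathwise bound adapts Kolmogorov's truncation proof of the strong law of large numbers.

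Section \ref{s:model} describes the model and proves the results on the ergodic problem. Section \ref{s:horizon} treats finite horizons and discounting. Section \ref{s:applications} contains three examples, and Section \ref{s:discussion} discusses what remains open.

\section{Model and Results}\label{s:model}

Without harvesting, the population density solves
\begin{equation}\label{e:sde}
dX_t=X_t\mu(X_t)\,dt+\sigma(X_t)\,dB_t
\end{equation}
on $(0,\infty)$, where $B$ is a standard Brownian motion. The Engelbert--Schmidt conditions are assumed throughout.

\begin{asp}\label{A:ES}
The functions $\mu$ and $\sigma>0$ are Borel, and $(1+|x\mu(x)|)/\sigma^2(x)$ is locally integrable on $(0,\infty)$.
\end{asp}

The scale function and the speed measure are given by
\[
S(1)=0,\qquad S'(x)=\exp\left(-\int_1^x\frac{2y\mu(y)}{\sigma^2(y)}\,dy\right),\qquad m(dx)=\frac{2\,dx}{\sigma^2(x)S'(x)},
\]
and we write $M(x)=m((0,x))$. The next assumption is the only structural one, and we state it whenever it is used. It says that the population recovers from low densities in finite mean time.

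\begin{asp}[Persistence]\label{A:P}
$S(0+)=-\infty$ and $M(1)<\infty$.
\end{asp}

A \emph{harvesting strategy} started at $x>0$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $B$, and adapted right-continuous processes $Z$ and $X\ge0$. We require that $Z$ be nondecreasing, that $Z_{0-}=0$ and $X_{0-}=x$, and that
\begin{equation}\label{e:controlled}
dX_t=X_t\mu(X_t)\,dt+\sigma(X_t)\,dB_t-dZ_t
\end{equation}
on each interval $[0,\zeta_n]$, where $\zeta_n=\inf\{t\ge0:X_t\notin(1/n,n)\}$. The lifetime $\zeta=\lim_n\zeta_n$ may be finite, so harvesting to extinction is allowed. We denote a strategy by $Z$ and the class of all strategies by $\Lambda$. The reward is
\[
R_T=\int_0^Th(X_t)\,dt+\int_{[0,T]}k(X_t)\circ dZ_t,
\]
where, with $Z^c$ the continuous part of $Z$,
\[
\int_{[0,T]}k(X_t)\circ dZ_t=\int_0^Tk(X_t)\,dZ^c_t+\sum_{0\le t\le T}\int_{X_t}^{X_{t-}}k(y)\,dy .
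\]
Nothing is earned after the lifetime, that is, $R_T=\lim_nR_{T\wedge\zeta_n}$. The following is assumed throughout.

\begin{asp}\label{A:R}
The price $k\ge0$ is continuous on $(0,\infty)$ and $\int_0^1k(y)\,dy<\infty$. The running reward $h\ge0$ is Borel and $\int_0^bh\,dm<\infty$ for every $b>0$.
\end{asp}

We call the case $h=0$, $k=1$, in which $R=Z$, the \emph{yield model}. For strategies with $\zeta=\infty$, a running reward that is only bounded from below reduces to our setting by adding a constant.

The \emph{barrier strategy} $Z^b$ removes $(x-b)^+$ at time zero and then reflects the population at $b$. Under Assumption \ref{A:P} it is obtained from a reflecting Brownian motion by a change of scale and time, and the harvested process is recurrent on $(0,b]$. If the unharvested process is recurrent, then the reflected process has the law of the unharvested one with the time spent above $b$ deleted. For these facts see \cite{IM74} and \cite[Section 5.5]{KS91}. Every optimal strategy constructed below uses finitely many barriers on each bounded time interval and has $\zeta=\infty$. For locally Lipschitz coefficients it is therefore adapted to the filtration of $B$, and our results also hold in the strong formulation.

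Put
\[
p(x)=\frac{k(x)}{S'(x)},\qquad q_\lambda(x,y)=p(y)+\int_x^y(h-\lambda)\,dm,\quad 0<x\le y,
\]
and, for $\lambda,\eps>0$,
\[
w_{\lambda,\eps}(x)=\max_{x\le y\le\eps}q_\lambda(x,y),\qquad w_\lambda(x)=\sup_{y\ge x}q_\lambda(x,y),\qquad U_\lambda(x)=\int_0^xw_\lambda\,dS.
\]
The two constants that determine the value are
\begin{align}
\ell^*&=\sup_{b>0}g(b),\qquad\text{where}\quad g(b)=\frac{1}{M(b)}\left(p(b)+\int_0^bh\,dm\right),\label{e:lstar}\\
\ell_0&=\inf\left\{\lambda>0:\ \int_0^\eps w_{\lambda,\eps}\,dS<\infty\ \text{ for some }\eps>0\right\},\label{e:lzero}
\end{align}
with $\inf\emptyset=\infty$. Neither depends on the normalization of $S$. We set
\[
\lbar=\max\{\ell^*,\ell_0\}\in[0,\infty].
\]

We begin with a form of It\^o's formula suited to measurable coefficients.

\begin{lm}\label{l:ito}
Let $w$ be left-continuous and of locally bounded variation on $(0,\infty)$, and let $v$ be a primitive of $v':=wS'$. Suppose that $dw\le f\,dm$ as measures, with $f$ locally $m$-integrable. Then for every strategy, on each interval $[0,\zeta_n]$,
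\begin{equation}\label{e:ito}
v(X_t)+\int_{[0,t]}v'(X_s)\circ dZ_s+D_t=v(x)+\int_0^tf(X_s)\,ds+N_t,
\end{equation}
where $N_t=\int_0^t(\sigma v')(X_s)\,dB_s$. The process $D$ is continuous, nondecreasing and starts from zero, and it vanishes if $dw=f\,dm$. At a time when $X_t=0$ the formula is asserted only if $v(0+)$ is finite.
\end{lm}

\begin{proof}
The function $v$ is locally a difference of convex functions, with left derivative $v'$ and
\[
v''(dy)=S'(y)\,dw(y)-\frac{2y\mu(y)}{\sigma^2(y)}v'(y)\,dy.
\]
For $t<\zeta_n$ apply the Meyer--It\^o formula \cite[Chapter IV, Section 7]{Pro05}. Since the jumps of $X$ are summable, its local time $L_t^y$ is bounded in $y$. By the occupation formula, the second term of $v''$ cancels the drift, and
\[
\frac12\int L_t^yS'(y)f(y)\,m(dy)=\int_0^tf(X_s)\,ds.
\]
This gives \eqref{e:ito} with $D_t=\frac12\int L^y_tS'(y)\,(f\,dm-dw)(dy)$. A jump at $\zeta_n$ changes the first two terms of \eqref{e:ito} by opposite amounts.
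\end{proof}

The next lemma takes the place of the usual verification lemma.

\begin{lm}\label{l:upper}
Let $\lambda>0$ and suppose that $U_\lambda$ is finite. Then $w_\lambda$ is continuous, $w_\lambda\ge p$ and $dw_\lambda\le(\lambda-h)\,dm$. For every strategy,
\begin{equation}\label{e:upper}
\E_xR_T\le U_\lambda(x)+\lambda\,\E_x[T\wedge\zeta]\qquad\text{and}\qquad\liminf_{T\to\infty}\frac{R_T}{T}\le\lambda\quad\text{a.s.}
\end{equation}
Under Assumption \ref{A:P}, $U_\lambda$ is finite for every $\lambda>\lbar$.
\end{lm}

\begin{proof}
Let $G$ be any continuous function with $dG=(h-\lambda)\,dm$, and put $F=p+G$. Then
\begin{equation}\label{e:FG}
w_\lambda(x)=\sup_{y\ge x}F(y)-G(x).
\end{equation}
The supremum is continuous, nonincreasing in $x$ and at least $F(x)$. This proves the three properties of $w_\lambda$. Since $U_\lambda'\ge k$, Lemma \ref{l:ito} gives
\[
0\le U_\lambda(X_t)+R_t\le U_\lambda(x)+\lambda t+N_t .
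\]
Localization and monotone convergence yield the bound on $\E_xR_T$. In particular $R$ is bounded almost surely on $\{\zeta<\infty\}$. On $\{\zeta=\infty\}$ we use that $N$ is a time-changed Brownian motion and so cannot tend to $+\infty$. Hence $\liminf_tN_t/t\le0$, and the almost sure bound follows.

Now let Assumption \ref{A:P} hold and let $\lambda>\lbar$. Take $G(x)=\int_0^x(h-\lambda)\,dm$, so that $F=(g-\lambda)M$. As $w_{\lambda,\eps}$ is nonincreasing in $\lambda$ and $\lambda>\ell_0$, there is an $\eps$ with $\int_0^\eps w_{\lambda,\eps}\,dS<\infty$. We have
\[
\sup_{y\ge\eps}F(y)\le-(\lambda-\ell^*)M(\eps)<0,
\]
whereas $F(x)\ge G(x)\to0$ as $x\to0$. Thus $w_\lambda$ is finite and coincides with $w_{\lambda,\eps}$ near zero, and $U_\lambda$ is finite.
\end{proof}

We next compute what a barrier earns. Write $\tau_a$ for the hitting time of $a$.

\begin{lm}\label{l:barrier}
Suppose that Assumption \ref{A:P} holds and that $Z^b$ is used. For $0<a<b$, $\lambda\ge0$ and every stopping time $\tau\le\tau_a$,
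\begin{equation}\label{e:leg}
\E_b[R_\tau-\lambda\tau]=\E_b\int_{X_\tau}^bq_\lambda(y,b)\,dS(y).
\end{equation}
Moreover, for every initial state, $R_T/T\to g(b)$ almost surely and $\E_xR_T/T\to g(b)$.
\end{lm}

\begin{proof}
Apply Lemma \ref{l:ito} with $w(y)=p(b)+\int_y^bh\,dm$, $f=-h$ and $v(b)=0$. Since $v'(b)=k(b)$, we get $R_t=-v(X_t)+N_t$, and $v$ is bounded on $[a,b]$. In the special case $h=1$, $k=0$, localization shows that $\E_b\tau_a<\infty$. Localization then gives \eqref{e:leg} for $\lambda=0$ and any $h,k$. Subtracting $\lambda$ times the special case gives \eqref{e:leg} in general.

Since $S(0+)=-\infty$, the Green function formula \cite[Chapter II]{BS15} gives
\[
\E_a\int_0^{\tau_b}h(X_t)\,dt=\int_a^b\int_0^yh\,dm\,dS(y).
\]
Together with \eqref{e:leg}, this shows that a cycle from $b$ to $a$ and back has mean reward $(S(b)-S(a))\,g(b)M(b)$ and mean length $(S(b)-S(a))M(b)$. The delay before the first visit to $b$ has finite mean length and reward. The renewal reward theorem completes the proof.
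\end{proof}

The following lemma explains the constant $\ell_0$. Any rate below it can be earned at once, from any state, by harvesting at successively lower barriers.

\begin{lm}\label{l:descent}
Suppose that Assumption \ref{A:P} holds and $0<\lambda<\ell_0$. From every $x>0$ there is a strategy using finitely many barriers, and a stopping time $\tau\le1$, such that
\[
R_\tau\ge1-\tau\qquad\text{and}\qquad\E_x\tau\le\frac1{1+\lambda}.
\]
\end{lm}

\begin{proof}
We first construct levels $b_1>a_1\ge b_2>a_2\ge\cdots\to0$ such that
\begin{equation}\label{e:bands}
q_\lambda(\cdot,b_i)\ge0\ \text{ on }[a_i,b_i],\qquad \sum_i\gamma_i=\infty,\quad\text{where }\gamma_i=\int_{a_i}^{b_i}q_\lambda(y,b_i)\,dS(y).
\end{equation}
Fix $\eps>0$ and consider the open set $O=\{y\in(0,\eps):w_{\lambda,\eps}(y)>p(y)\}$. With $F$ as in \eqref{e:FG}, a point $y<\eps$ belongs to $O$ exactly when $F(y)<\max_{[y,\eps]}F$. If $y$ lies in a component $(a,b)$ of $O$, then this maximum is attained outside $O$, hence in $[b,\eps]$, and it equals $F(b)$. Therefore $q_\lambda(y,b)=w_{\lambda,\eps}(y)\ge0$ on $(a,b)$.

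We have $\int_0^\eps w_{\lambda,\eps}\,dS=\infty$ because $\lambda<\ell_0$, while $\int_0^\eps p\,dS=\int_0^\eps k(y)\,dy<\infty$. So $\int_Ow_{\lambda,\eps}\,dS=\infty$. Choose finitely many components, moving their left endpoints inward if necessary to make them positive, over which this integral is at least $1$. Repeat with $\eps$ replaced by half the smallest left endpoint chosen. This produces \eqref{e:bands}. Discarding finitely many intervals, we may assume that $b_1\le x$.

The strategy proceeds in legs. In leg $i$ we jump down to $b_i$ and reflect there until the population hits $a_i$. Let $R'\le R$ be the reward without the lump sums from the jumps; it is continuous. We stop as soon as $t+R'_t=1$. Let $A_i$ be the event that leg $i$ is completed strictly before we stop, and let $t_n$ be the time spent in the first $n$ legs. By \eqref{e:leg} and \eqref{e:bands}, the increment of $R'_t-\lambda t$ over leg $i$ has expectation at least $\gamma_i\PP(A_i)$. The events $A_i$ decrease, so
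\[
1\ge\E_x[R'_{t_n}-\lambda t_n]\ge\PP(A_n)\sum_{i\le n}\gamma_i\ge0 .
\]
Hence $\PP(A_n)\to0$, and we stop after finitely many legs, at a time $\tau$ with $R'_\tau=1-\tau$. Bounded convergence gives $\E_x[1-(1+\lambda)\tau]\ge0$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{t:main}
Suppose that Assumption \ref{A:P} holds, and let $x>0$.
\begin{enumerate}
\item[(i)] Every strategy satisfies
\[
\limsup_{T\to\infty}\frac{\E_xR_T}{T}\le\lbar\qquad\text{and}\qquad\liminf_{T\to\infty}\frac{R_T}{T}\le\lbar\quad\text{a.s.}
\]
\item[(ii)] There is a strategy with $\zeta=\infty$ for which
\[
\lim_{T\to\infty}\frac{\E_xR_T}{T}=\lbar\qquad\text{and}\qquad\liminf_{T\to\infty}\frac{R_T}{T}=\lbar\quad\text{a.s.}
\]
\item[(iii)] The barrier strategy $Z^b$ is optimal, in either sense, if and only if $g(b)=\ell^*\ge\ell_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{l:upper}, and (iii) follows from (i), (ii) and Lemma \ref{l:barrier}. For (ii), by (i) and Fatou's lemma, it is enough to find a strategy with $\liminf_TR_T/T\ge\lbar$ almost surely. We may assume that $\lbar>0$.

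Suppose first that $\lbar=\ell^*$. Choose $b_n$ and $\lambda_n$ with $0\le\lambda_n<g(b_n)$ and $\lambda_n\uparrow\ell^*$. Under $Z^{b_{n+1}}$ started at $b_n$, the variable $\sup_{t\ge0}(\lambda_{n+1}t-R_t)$ is finite by Lemma \ref{l:barrier}. Choose a constant $d_n$ that it exceeds with probability at most $2^{-n}$. Set $T_0=0$. From time $T_{n-1}$ use the barrier $b_n$, until the first time $T_n\ge\max\{T_{n-1}+1,nd_n\}$ at which $X_{T_n}=b_n$ and $R_{T_n}\ge\lambda_nT_n$. This time is finite by Lemma \ref{l:barrier} and recurrence. By the Borel--Cantelli lemma, almost surely for all large $n$ and all $t\in[T_n,T_{n+1}]$,
\[
R_t\ge\lambda_nT_n+\lambda_{n+1}(t-T_n)-d_n\ge(\lambda_n-1/n)\,t .
\]

Suppose next that $\lbar=\ell_0$, and choose $0<\lambda_n<\ell_0$ with $\lambda_n\uparrow\ell_0$. In round $n$ use the strategy of Lemma \ref{l:descent} with $\lambda=\lambda_n$, for a time $s_n\le1$, and then use the barrier $1$ for a time $1/n$. Round $n$ ends at $T_n=\sum_{j\le n}(s_j+1/j)$, and $T_n\to\infty$. Given the past, $s_n$ has mean at most $1/(1+\lambda_n)$. The strong law for bounded martingale differences gives
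\[
\limsup_{n\to\infty}\frac1n\sum_{j\le n}s_j\le\alpha:=\frac1{1+\ell_0}\quad\text{a.s.}
\]
Thus $\limsup_nT_n/n\le\alpha$. Since $R_{T_n}\ge\sum_{j\le n}(1-s_j)$, we also have $\liminf_nR_{T_n}/n\ge1-\alpha$. For $t\in[T_n,T_{n+1}]$ we have $R_t/t\ge R_{T_n}/T_{n+1}$. It follows that $\liminf_tR_t/t\ge(1-\alpha)/\alpha=\ell_0$, also when $\ell_0=\infty$.
\end{proof}

The constant $\ell_0$ matters only if the reward rate oscillates at zero. Where $k$ is locally absolutely continuous, this rate is defined by
\begin{equation}\label{e:Theta}
\Theta(x)=\tfrac12\sigma^2(x)k'(x)+x\mu(x)k(x)+h(x),\qquad\text{so that}\qquad dp+h\,dm=\Theta\,dm .
\end{equation}
In the yield model $\Theta$ is the drift $x\mu(x)$.

\begin{prop}\label{p:zero}
Suppose that Assumption \ref{A:P} holds and that $k$ is locally absolutely continuous near zero. Then
\[
\ell_0\le\max\Big\{0,\limsup_{x\to0}\Theta(x)\Big\}\qquad\text{and}\qquad\ell^*\ge\liminf_{x\to0}\Theta(x).
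\]
In particular $\lbar=\ell^*$ if $\Theta$ has a limit in $[-\infty,\infty]$ at zero, or if $\limsup_{x\to0}\Theta(x)\le0$.
\end{prop}

\begin{proof}
If $\lambda>0$ and $\Theta\le\lambda$ on $(0,\eps]$, then $q_\lambda(x,\cdot)$ is nonincreasing on $[x,\eps]$ by \eqref{e:Theta}. Hence $w_{\lambda,\eps}=p$, which is $dS$-integrable on $(0,\eps)$. If $\Theta\ge c$ on $(0,b]$, then for $0<a<b$,
\[
p(b)+\int_a^bh\,dm=p(a)+\int_a^b\Theta\,dm\ge c\,m((a,b)).
\]
Letting $a\to0$ gives $g(b)\ge c$.
\end{proof}

\begin{rmk}
A unimodal $\Theta$ is monotone near zero and so has a limit there. Theorem \ref{t:main} therefore contains the optimality results of \cite{AH22} and the expected ergodic result of \cite{LLZ25}. Section \ref{s:counter} gives an example with $\ell_0>\ell^*$.
\end{rmk}

For ordinary population models the answer is particularly simple, and we can drop persistence as well. The hypothesis below holds whenever $\mu$ is bounded above near zero and nonpositive at high densities.

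\begin{thm}\label{t:ordinary}
In the yield model, suppose that $\limsup x\mu(x)\le0$ both as $x\to0$ and as $x\to\infty$.
\begin{enumerate}
\item[(i)] If Assumption \ref{A:P} holds, then $g(b)=1/(S'(b)M(b))$ attains its maximum. For every maximizer $b^*$ the strategy $Z^{b^*}$ is optimal in both senses of Theorem \ref{t:main}. If $\mu$ is continuous at $b^*$, then $\ell^*=\mu(b^*)b^*$.
\item[(ii)] If Assumption \ref{A:P} fails, then every strategy satisfies $\E_xZ_T/T\to0$ and, almost surely, $\liminf_TZ_T/T=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose $\eps<1$ such that $x\mu(x)\le g(1)$ outside $(\eps,1/\eps)$, and let $\ell=\max_{[\eps,1/\eps]}g$. By \eqref{e:Theta}, $p-\ell M$ is nonincreasing on $(0,\eps]$ and on $[1/\eps,\infty)$. In particular $p(0+)$ exists in $[0,\infty]$. It is zero, since otherwise $S'$ would be bounded near zero, contrary to $S(0+)=-\infty$. So $p-\ell M\le0$ everywhere and $\ell=\ell^*$. Optimality follows from Proposition \ref{p:zero} and Theorem \ref{t:main}. The last claim follows from $dg=M^{-1}(x\mu(x)-g)\,dm$: if $\mu(b^*)b^*\ne g(b^*)$, then $g$ is strictly monotone near $b^*$.

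(ii) Let $\lambda>0$. In \eqref{e:FG} take $G(1)=0$. For some $\eps<1$, the function $F$ is nonincreasing on $(0,\eps]$ and on $[1/\eps,\infty)$. Then $c=\sup_{y\ge\eps}F(y)$ is finite and
\[
w_\lambda(x)=\max\{p(x),\,c-\lambda m((x,1))\},\qquad x\le\eps .
\]
If $M(1)=\infty$, the second term is negative near zero. If $S(0+)>-\infty$, its positive part is $dS$-integrable, being bounded. In both cases $U_\lambda$ is finite. Apply Lemma \ref{l:upper} and let $\lambda\downarrow0$.
\end{proof}

We turn to the almost sure upper limit, the pathwise criterion of \cite{LLZ25}. Here rare visits to very high densities become important. Suppose that the unharvested population is positive recurrent, that is, Assumption \ref{A:P} holds, $S(\infty)=\infty$ and $m((0,\infty))<\infty$. For $j\ge0$ define
\[
z_j=S^{-1}(2^j),\qquad p_j=\max_{z_j\le y\le z_{j+1}}\frac{k(y)}{S'(y)},\qquad \Sigma=\int_1^\infty h\,dm+\sum_{j\ge0}p_j .
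\]
We also put
\[
c_j=p_j+\int_{z_j}^{z_{j+1}}h\,dm+2^{-j},\qquad\eta_J=\sum_{j\ge J}c_j,\qquad\Phi_n=\sum_{j\le n}2^jc_j .
\]
Let $R^{J,n}$ be the reward computed with $h$ and $k$ multiplied by $\one_{(z_J,z_{n+1}]}$. We need two estimates that are uniform over all strategies.

\begin{lm}\label{l:tail}
Suppose that the population is positive recurrent and $\Sigma<\infty$. For each $x>0$ there is a constant $C$ such that, for all strategies, all $T\ge1$ and $\delta>0$, and all $0\le J\le n$ with $z_{n+1}\ge x$,
\begin{align}
\PP_x\big(X_t>z_{n+1}\text{ for some }t\le T,\ t<\zeta\big)&\le CT2^{-n},\label{e:hit}\\
\PP_x\big(R_T^{J,n}>(C\eta_J+\delta)T\big)&\le\frac{C}{\delta^2T}\sum_{j\le n}c_j\Phi_j .\label{e:var}
\end{align}
\end{lm}

\begin{proof}
Constants below depend only on $x$ and the diffusion. For $a\in\{1/2,1\}$, let $\rho_a$ be zero on $(0,a/2]$, one on $[a,\infty)$, and equal to $m((a/2,y))/m((a/2,a))$ in between. Let $\omega\ge0$ be nonincreasing, left-continuous and equal to a constant $\eta$ on $(0,a]$. Then $w=\rho_a\omega$ and $v(y)=\int_0^yw\,dS\ge0$ satisfy
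\begin{equation}\label{e:ramp}
v(x)\le C\eta,\qquad dw\le C\eta\,dm+d\omega .
\end{equation}
We use Lemma \ref{l:ito} with three such functions.

First take $a=1$ and $\omega=1$. Then $v(X_t)\le C(1+t)+N_t$ and $v(z_{n+1})\ge2^{n+1}$. Stopping when $X$ first exceeds $z_{n+1}$ gives \eqref{e:hit}.

Second, let $f\ge0$ be $m$-integrable and vanish on $(0,1/2]$. Taking $a=1/2$ and $\omega(y)=\int_y^\infty f\,dm$ gives
\begin{equation}\label{e:occ}
\E_x\int_0^{T\wedge\zeta}f(X_t)\,dt\le CT\int f\,dm .
\end{equation}

Third, take $a=1$ and
\[
\omega(y)=\sum_{j=J}^n\left(p_j\one_{(0,z_{j+1}]}(y)+\int_{(z_j,z_{j+1}]\cap[y,\infty)}h\,dm\right).
\]
Now $\eta\le\eta_J$, $w\ge p$ on $(z_J,z_{n+1}]$, and $d\omega\le-h\one_{(z_J,z_{n+1}]}\,dm$. Hence
\[
R_t^{J,n}\le C\eta_J(1+t)+N_t .
\]
We have $(\sigma S')^2\,dm=2\,dS$ and $0\le w\le\sum_{j\le n}c_j\one_{(1/2,z_{j+1}]}$. So \eqref{e:occ}, applied to $f=(\sigma wS')^2$, yields
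\[
\E_x\langle N\rangle_{T\wedge\zeta}\le CT\int w^2\,dS\le CT\sum_{i,j\le n}c_ic_j2^{i\wedge j}\le CT\sum_{j\le n}c_j\Phi_j .
\]
Chebyshev's inequality gives \eqref{e:var}.
\end{proof}

\begin{thm}\label{t:path}
Suppose that the unharvested population is positive recurrent, and let $x>0$.
\begin{enumerate}
\item[(i)] If $\Sigma<\infty$, then every strategy satisfies $\limsup_{T\to\infty}R_T/T\le\lbar$ almost surely. In particular, $R_T/T\to\lbar$ almost surely for the strategy of Theorem \ref{t:main}(ii).
\item[(ii)] If $\Sigma=\infty$, then there is a strategy with $\zeta=\infty$ for which $\limsup_{T\to\infty}R_T/T=\infty$ almost surely.
\item[(iii)] Suppose that, at high densities, $k$ is locally absolutely continuous and $\Theta-h$ is bounded above. Then $\Sigma<\infty$ if and only if
\begin{equation}\label{e:test}
\int^\infty h\,dm+\int^\infty\frac{k(y)}{S(y)}\,dy<\infty .
\end{equation}
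\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that $\lbar<\infty$. Fix $\lambda>\lbar$ and $J\ge0$. Write $R=R^-+R^+$, where $R^-$ is earned in $(0,z_J]$ and $R^+$ in $(z_J,\infty)$.

To bound $R^-$, apply Lemma \ref{l:ito} with $w=w_\lambda\one_{(0,z_J]}$ and $f=\lambda-h\one_{(0,z_J]}$. The process $\xi_t=U_\lambda(X_t\wedge z_J)$ takes values in $[0,K]$, where $K=U_\lambda(z_J)$, and
\[
\xi_t+A_t=\xi_{0-}+\lambda t+N_t
\]
for a nondecreasing process $A\ge R^-$. Thus $\E_xA_{T\wedge\zeta}\le K+\lambda T$. It\^o's formula for $\xi^2$ gives
\[
\langle N\rangle_t\le K^2+2KA_t-2\int_0^t\xi_{s-}\,dN_s,
\]
so that $\E_x\langle N\rangle_{T\wedge\zeta}\le3K^2+2K\lambda T$. By Doob's inequality and the Borel--Cantelli lemma along $T=2^i$, we have $N_{T\wedge\zeta}/T\to0$ almost surely. Hence $\limsup_TR^-_T/T\le\lambda$.

To bound $R^+$, note that $\Phi_n\uparrow\infty$, and for large $i$ let $n(i)=\max\{n:\Phi_n\le2^i\}$. Then $n(i)\to\infty$. With $T=2^i$ and $n=n(i)$, the right sides of \eqref{e:hit} and \eqref{e:var} are summable in $i$. Indeed,
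\[
\sum_i2^{i-n(i)}\le\sum_n2^{-n}\sum_{i:\,2^i<\Phi_{n+1}}2^i\le2\sum_n2^{-n}\Phi_{n+1}\le8\eta_0
\]
and
\[
\sum_i2^{-i}\sum_{j\le n(i)}c_j\Phi_j\le\sum_jc_j\Phi_j\sum_{i:\,2^i\ge\Phi_j}2^{-i}\le2\eta_0 .
\]
So, almost surely, for all large $i$,
\[
R^+_{2^i}=R_{2^i}^{J,n(i)}\le(C\eta_J+\delta)2^i .
\]
As $R^+$ is nondecreasing, $\limsup_TR_T/T\le\lambda+2C\eta_J+2\delta$. The constant $C$ does not depend on $J$. Let $\delta\downarrow0$, $J\to\infty$ and $\lambda\downarrow\lbar$.

(ii) If $\int_1^\infty h\,dm=\infty$, then $\ell^*=\infty$ because $m$ is finite, and Theorem \ref{t:main} applies. So assume that $\sum_jp_j=\infty$. Let $P_j=\max_{i\le j}2^ip_i$ and $P_{-1}=0$; then $P_j\to\infty$. For $y>0$ let $j(y)=\min\{j:2^jp_j\ge y\}$. The function $2^{-j(y)}$ is bounded and nonincreasing, and summation by parts gives
\[
\int_0^{P_n}2^{-j(y)}\,dy=\sum_{j\le n}2^{-j}(P_j-P_{j-1})\ge\frac12\sum_{j\le n}2^{-j}P_j\ge\frac12\sum_{j\le n}p_j\longrightarrow\infty .
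\]
Thus $\sum_i2^{-j(ai)}=\infty$ for every $a>0$. We can therefore choose $a_i\to\infty$ so slowly that $\sum_i2^{-j_i}=\infty$, where $j_i=j(a_ii)$. Let $b_i$ be a point of $[z_{j_i},z_{j_i+1}]$ at which $p(b_i)=p_{j_i}$.

Wait until the population is at $z_0$, and divide the remaining time into cycles from $z_0$ down to $1$ and back. In cycle $i$ use the barrier $b_i$. The cycles are independent. Their lengths are stochastically dominated by that of an unharvested cycle, which is integrable. Hence the end $T_i$ of cycle $i$ satisfies $\limsup_iT_i/i<\infty$ almost surely.

In cycle $i$ the population reaches $b_i$ before $1$ with probability $1/S(b_i)\ge2^{-j_i-1}$. The amount then harvested before it falls to $1$ is a multiple of the local time at $b_i$, and so is exponentially distributed. By \eqref{e:leg} with $h=0$ and $\lambda=0$, the revenue from it has mean $p(b_i)S(b_i)\ge2^{j_i}p_{j_i}\ge a_ii$. The reward in cycle $i$ is therefore at least $a_ii$ with probability at least $e^{-1}2^{-j_i-1}$. By the second Borel--Cantelli lemma this happens infinitely often, and $\limsup_iR_{T_i}/T_i=\infty$.

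(iii) Let $\underline p_j$ be the minimum of $p$ on $[z_j,z_{j+1}]$. Since $k\,dy=p\,dS$,
\[
\underline p_j\log2\le\int_{z_j}^{z_{j+1}}\frac{k(y)}{S(y)}\,dy\le p_j\log2 .
\]
By \eqref{e:Theta}, $dp\le C\,dm$ at high densities. So $p_{j+1}\le\underline p_j+Cm((z_j,z_{j+2}))$ for large $j$, and the last terms are summable.
\end{proof}

\begin{rmk}\label{r:moment}
The Cauchy--Schwarz inequality gives
\[
\left(\int_{z_0}^\infty\frac{k(y)}{S(y)}\,dy\right)^2\le\int_{z_0}^\infty\frac{k^2(y)}{S'(y)}\,dy\int_{z_0}^\infty\frac{dS}{S^2}=\frac12\int_{z_0}^\infty k^2\sigma^2\,dm .
\]
The hypotheses of the pathwise theorems in \cite{AH22,LLZ25} imply that the right side is finite, that $h$ is $m$-integrable and that $\Theta-h$ is bounded above at high densities. Both theorems are thus special cases of Theorem \ref{t:path}(i).
\end{rmk}

An optimal strategy can be changed arbitrarily on a bounded time interval, provided the population survives and recovers, so it is not literally unique. Its long-run effect on the population is unique. Write $\pi_b(f)=M(b)^{-1}\int_0^bf\,dm$.

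\begin{thm}\label{t:unique}
Suppose that Assumption \ref{A:P} holds, that $\ell_0<\ell^*<\infty$, and that there is a $b^*\in(0,\infty)$ such that $g(b_n)\to\ell^*$ implies $b_n\to b^*$. If a strategy satisfies $\E_xR_T/T\to\ell^*$, then for every bounded Borel function $f$,
\[
\lim_{T\to\infty}\frac1T\,\E_x\int_0^{T\wedge\zeta}f(X_t)\,dt=\pi_{b^*}(f).
\]
If the hypotheses of Theorem \ref{t:path}(i) also hold and $R_T/T\to\ell^*$ almost surely, then $T^{-1}\int_0^Tf(X_t)\,dt\to\pi_{b^*}(f)$ almost surely.
\end{thm}

\begin{proof}
We may assume that $0\le f\le1$. Replacing $h$ by $h+\eps f$ turns $g(b)$ into $g(b)+\eps\pi_b(f)$ and increases $\ell_0$ by at most $\eps$. As $\eps\downarrow0$, near-maximizers of the new function tend to $b^*$, and $\pi_b(f)$ is continuous in $b$. The new value is therefore $\ell^*+\eps\pi_{b^*}(f)+o(\eps)$. Applying Theorem \ref{t:main}(i) to the new problem, subtracting $\ell^*$ and dividing by $\eps$, we obtain
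\[
\limsup_{T\to\infty}\frac1T\,\E_x\int_0^{T\wedge\zeta}f(X_t)\,dt\le\pi_{b^*}(f).
\]
Letting $\lambda\downarrow\ell^*>0$ in \eqref{e:upper} shows that $\E_x[T\wedge\zeta]/T\to1$. The same inequality for $1-f$ thus gives the matching lower bound. In the almost sure case $\zeta=\infty$, and we repeat the argument with Theorem \ref{t:path}(i).
\end{proof}

\section{Finite Horizons and Discounting}\label{s:horizon}

The ergodic problem is meant to approximate problems with a long horizon or a small discount rate. Their values are
\[
J(T,x)=\sup_{Z\in\Lambda}\E_xR_T,\qquad V_r(x)=\sup_{Z\in\Lambda}\E_x\int_{[0,\infty)}e^{-rt}\,dR_t .
\]
The Abelian limit below was proved under unimodality assumptions in \cite{AH22,LLZ25}. The limit of $J(T,x)/T$ is the subject of a question in the last section of \cite{AH22}.

\begin{thm}\label{t:horizon}
Under Assumption \ref{A:P}, for every $x>0$,
\[
\lim_{T\to\infty}\frac{J(T,x)}{T}=\lim_{r\downarrow0}rV_r(x)=\lbar .
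\]
\end{thm}

\begin{proof}
For $\lambda>\lbar$, Lemma \ref{l:upper} gives $J(T,x)\le U_\lambda(x)+\lambda T$. Since
\[
\E_x\int_{[0,\infty)}e^{-rt}\,dR_t=r\int_0^\infty e^{-rt}\,\E_xR_t\,dt,
\]
it also gives $V_r(x)\le U_\lambda(x)+\lambda/r$. The strategy of Theorem \ref{t:main}(ii) supplies both lower bounds.
\end{proof}

The standard ecological condition for persistence is that the stochastic growth rate be positive at low densities. Under it, the error $o(T)$ can be replaced by a constant.

\begin{thm}\label{t:regret}
In the yield model, suppose that $\mu$ and $\sigma$ are locally bounded on $(0,\infty)$ and that
\[
\limsup_{x\to0}\mu(x)<\infty,\qquad\liminf_{x\to0}\left(\mu(x)-\frac{\sigma^2(x)}{2x^2}\right)>0,\qquad\limsup_{x\to\infty}x\mu(x)\le0 .
\]
Then Assumption \ref{A:P} holds and $g$ has a maximizer $b^*$. For each $x>0$ there is a constant $C(x)$ such that
\[
\ell^*T-C(x)\le\E_xZ_T^{b^*}\le J(T,x)\le\ell^*T+C(x)\qquad\text{for all }T\ge0 .
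\]
\end{thm}

\begin{proof}
For some $r_0>0$ and all small $y$,
\[
d\left(\frac{p(y)}{y}\right)=\left(\mu(y)-\frac{\sigma^2(y)}{2y^2}\right)m(dy)\ge r_0\,m(dy).
\]
Hence $p(y)/y$ is bounded near zero and $p(y)/y\ge r_0M(y)$ there. This proves Assumption \ref{A:P}, and Theorem \ref{t:ordinary} provides $b^*$.

For the lower bound, note that $q_{\ell^*}(y,b^*)=\ell^*M(y)\ge0$. Use \eqref{e:leg} with $\tau=T\wedge\tau_a$ and let $a\to0$ to get $\E_{b^*}Z_T^{b^*}\ge\ell^*T$. Starting above $b^*$ costs nothing, and starting below it costs at most $\ell^*\E_x\tau_{b^*}<\infty$.

For the upper bound, let $u$ be a primitive of $w_{\ell^*}S'$. In \eqref{e:FG} take $G=-\ell^*M$, so that $F=p-\ell^*M\le0$. We find that $w_{\ell^*}$ is continuous, that $dw_{\ell^*}\le\ell^*\,dm$, and that $1\le u'\le\ell^*S'M$. Near zero we have $u'(y)\le\ell^*/(r_0y)$ and $\sigma^2(y)\le2\mu(y)y^2$. At high densities $F$ is nonincreasing, so $u'=1$. Consequently $\sigma(u'-1)$ is bounded by a constant $\Gamma$.

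Take any strategy. By Lemma \ref{l:ito}, for $t<\zeta$,
\begin{equation}\label{e:loss}
u(X_t)+Z_t+K_t=u(x)+\ell^*t+N_t,
\end{equation}
where $K_t=D_t+\int_{[0,t]}(u'-1)(X_s)\circ dZ_s$ is nondecreasing. Fix $T$, put $\delta=\ell^*/4$, and define $Y_t=X_t-u(X_t)-\delta(T-t)$. Then
\[
dY_t=\big(X_t\mu(X_t)-\ell^*+\delta\big)\,dt+\sigma(X_t)\big(1-u'(X_t)\big)\,dB_t+dK_t .
\]
Choose $\theta>0$ with $\theta\Gamma^2\le\ell^*/2$, and let $\psi(y)=\theta^{-1}\log(1+e^{\theta y})$. This function satisfies $\psi(y)\ge y$, $0\le\psi'(y)\le\min\{1,e^{\theta y}\}$ and $\psi''\le\theta\psi'$. It\^o's formula gives
\begin{equation}\label{e:psi}
\psi(Y_t)\le\psi(x-u(x))+\int_0^t\psi'(Y_s)\left(X_s\mu(X_s)-\frac{\ell^*}{2}\right)ds+K_t+N'_t
\end{equation}
for a continuous local martingale $N'$.

Choose $a>0$ with $y\mu(y)\le\ell^*/2$ on $(0,a]$. The integrand in \eqref{e:psi} is nonpositive when $X_s\le a$. When $X_s>a$ we have $Y_s\le a-u(a)-\delta(T-s)$, because $u'\ge1$. Since the drift is bounded above, the integrand is then at most $Ce^{-\theta\delta(T-s)}$. For $t\le T$ the integral is thus bounded above by a constant independent of $T$ and of the strategy. Adding \eqref{e:loss} and \eqref{e:psi}, and using $\psi(Y_t)\ge Y_t$ and $\delta\le\ell^*$, we obtain
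\[
Z_t+X_t\le C(x)+\ell^*T+N_t+N'_t,\qquad t\le T,\ t<\zeta .
\]
A final jump to zero does not change $Z+X$. Localizing and taking expectations gives $\E_xZ_T\le C(x)+\ell^*T$.
\end{proof}

\begin{rmk}
The bounded difference between $J(T,x)$ and $\E_xZ_T^{b^*}$ does not tend to zero. Following $Z^{b^*}$ and then harvesting the remaining stock at time $T$ gains $\E_xX_T$, whose time average has a positive limit.
\end{rmk}

\section{Applications}\label{s:applications}

All three examples are in the yield model.

\subsection{Verhulst--Pearl growth with power noise}
Let
\[
dX_t=\mu X_t(1-\gamma X_t)\,dt+\sigma X_t^\alpha\,dB_t,
\]
where $\mu,\gamma,\sigma>0$ and $\alpha\ge1$, with $\mu>\sigma^2/2$ if $\alpha=1$. Theorems \ref{t:ordinary} and \ref{t:regret} apply for every $\alpha$. At high densities the drift is at most $-1$, so $S'$ is increasing there and $m((x,\infty))\le1/S'(x)$. The population is therefore positive recurrent. We have
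\[
(\log S')'(x)=\frac{2\mu}{\sigma^2}\,x^{1-2\alpha}(\gamma x-1).
\]
As $x\to\infty$, $S'$ grows faster than any power if $\alpha<3/2$. It is asymptotic to a multiple of $x^{2\mu\gamma/\sigma^2}$ if $\alpha=3/2$, and it has a finite positive limit if $\alpha>3/2$. Thus \eqref{e:test} holds exactly when $\alpha\le3/2$.

By Theorem \ref{t:path}, the barrier $b^*$ maximizes $\limsup_TZ_T/T$ if and only if $\alpha\le3/2$. This includes the case $\alpha=3/2$, $\sigma^2\ge2\mu\gamma$, in which the moment in Remark \ref{r:moment} is infinite. For $\alpha>3/2$ the hypotheses of the main theorem of \cite{AH22} still hold, yet some strategy achieves $\limsup_TZ_T/T=\infty$ almost surely.

\subsection{Logistic growth with predation}
Adding environmental noise to the model of Ludwig, Jones and Holling \cite{LJH78} gives
\[
dX_t=\left(\mu X_t(1-\gamma X_t)-\frac{cX_t^2}{1+X_t^2}\right)dt+\sigma X_t\,dB_t,\qquad\mu>\frac{\sigma^2}{2},\quad c,\gamma>0 .
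\]
The drift need not be unimodal. For $\mu=1/2$, $\gamma=1/10$ and $c=1$ it is positive at $1/4$, negative at $1$ and positive at $5$, so the results of \cite{AH22,LLZ25} do not apply. Up to a constant factor,
\[
S'(x)=x^{-2\mu/\sigma^2}\exp\left(\frac{2}{\sigma^2}(\mu\gamma x+c\arctan x)\right).
\]
The hypotheses of Theorems \ref{t:ordinary}(i), \ref{t:path}(i) and \ref{t:regret} all hold. A single barrier, placed at a global maximizer of $1/(S'M)$, is optimal in expectation and for both almost sure criteria. On every finite horizon its expected yield is within a constant of the best possible.

\subsection{A population for which barriers are not optimal}\label{s:counter}
Let $\phi:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and nondecreasing on $[-1,0]$, with $\phi(0)=1$. For $y\in\R$ define
\[
P(y)=\frac{e^y}{1+e^y}+\sum_{n\ge1}\frac{\phi(y+n^3)}{n^2},\qquad\varrho(y)=|P'(y)|+e^{-|y|}.
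\]
The map $y\mapsto x=\int_{-\infty}^yP(s)\,ds$ is an increasing bijection from $\R$ onto $(0,\infty)$. Put
\[
x\mu(x)=\frac{P'(y)}{\varrho(y)},\qquad\sigma^2(x)=\frac{2P^2(y)}{\varrho(y)} .
\]
These coefficients are locally Lipschitz, and the drift takes values in $(-1,1)$. Up to normalization, $y$ is the natural scale, $p=P(y)$ and $dm=\varrho(y)\,dy$. Since $\varrho$ is integrable, the population is positive recurrent. We claim that
\[
\ell^*<\ell_0=1 .
\]

The function $g=P(y)/\int_{-\infty}^y\varrho$ is continuous and less than $1$, because $\varrho>|P'|$. Its limit as $y\to+\infty$ is $1/\int_\R\varrho<1$. For $1-(n+1)^3\le y\le1-n^3$ we have
\[
P(y)\le n^{-2}+e^{1-n^3},\qquad\int_{-\infty}^y\varrho\ge\sum_{j>n}j^{-2}\ge\frac1{n+1},
\]
so $g\to0$ as $y\to-\infty$. Therefore $\ell^*<1$.

Now let $0<\lambda<1$. On the interval $[1-(n+1)^3,-n^3]$, whose length exceeds $3n^2$, the function $P$ is increasing. For $y$ in this interval, $q_\lambda$ written in the natural scale satisfies
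\[
q_\lambda(y,-n^3)=P(-n^3)-\lambda\int_y^{-n^3}\varrho\ \ge\ \frac{1-\lambda}{n^2}-e^{-n^3}.
\]
For every $\eps$, each of these intervals with $n$ large thus contributes at least $1-\lambda$ to the integral in \eqref{e:lzero}. Hence $\ell_0\ge1$, and Proposition \ref{p:zero} gives $\ell_0\le1$. By Theorem \ref{t:main} the maximal long-run yield is $1$, while every barrier yields at most $\ell^*<1$.

\section{Discussion}\label{s:discussion}

For a persistent population, the shape of the growth curve does not affect the formula for the optimal yield, provided that the curve has a limit at zero. The two exceptions to the optimality of the best barrier come from the ends of the state space. Oscillations of the growth curve near zero can make it more profitable to follow the population down to ever lower densities. Heavy tails at high densities can make the average yield arbitrarily large along a sparse sequence of times, although its expectation and its lower limit remain at most $\lbar$. The integral tests \eqref{e:lzero} and $\Sigma<\infty$ decide exactly when these things happen.

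Some questions remain open. We have no criterion for the almost sure upper limit when the population is persistent but not positive recurrent. Populations that are neither persistent nor regulated at high densities are also not covered, and for them the expected and almost sure criteria can disagree. For a geometric Brownian motion with $0<\mu<\sigma^2/2$, harvesting at rate $\mu X_t/2$ has an almost surely finite total yield but an exponentially growing expected yield. We do not know the weakest condition under which $J(T,x)-\ell^*T$ is bounded. Finally, our arguments rely on the scale function and the speed measure, so the harvesting of interacting species will need other methods.

\begin{thebibliography}{HNUW19}

\bibitem[AH22]{AH22}
L.~H.~R. Alvarez~E. and A.~Hening, \emph{Optimal sustainable harvesting of populations in random environments}, Stochastic Process. Appl. \textbf{150} (2022), 678--698; arXiv:1807.02464.

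\bibitem[BS15]{BS15}
A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian motion: facts and formulae}, 2nd ed., corrected reprint, Birkh\"auser, 2015.

\bibitem[CHS22]{CHS22}
A.~Cohen, A.~Hening, and C.~Sun, \emph{Optimal ergodic harvesting under ambiguity}, SIAM J. Control Optim. \textbf{60} (2022); arXiv:2104.10626.

\bibitem[EMS26]{EMS26}
E.~Ekstr\"om, D.~Mata, and H.~Saarinen, \emph{Resource extraction from a stochastic population with harvesting quotas}, arXiv:2608.17778 (2026).

\bibitem[HNUW19]{HNUW19}
A.~Hening, D.~H. Nguyen, S.~C. Ungureanu, and T.~K. Wong, \emph{Asymptotic harvesting of populations in random environments}, J. Math. Biol. \textbf{78} (2019), 293--329.

\bibitem[HSZ26]{HSZ26}
K.~L. Helmes, R.~H. Stockbridge, and C.~Zhu, \emph{Long-term average impulse and singular control of a growth model with two revenue sources}, arXiv:2601.09646 (2026).

\bibitem[IM74]{IM74}
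K.~It\^o and H.~P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1974.

\bibitem[Jon23]{Jon23}
A.~Jonsson, \emph{On optimal control of reflected diffusions}, arXiv:2311.03241 (2023).

\bibitem[JZ06]{JZ06}
A.~Jack and M.~Zervos, \emph{A singular control problem with an expected and a pathwise ergodic performance criterion}, J. Appl. Math. Stoch. Anal. (2006), Art. ID 82538.

\bibitem[Kar83]{Kar83}
I.~Karatzas, \emph{A class of singular stochastic control problems}, Adv. in Appl. Probab. \textbf{15} (1983), 225--254.

\bibitem[KS91]{KS91}
I.~Karatzas and S.~E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem[LJH78]{LJH78}
D.~Ludwig, D.~D. Jones, and C.~S. Holling, \emph{Qualitative analysis of insect outbreak systems: the spruce budworm and forest}, J. Anim. Ecol. \textbf{47} (1978), 315--332.

\bibitem[LLZ25]{LLZ25}
G.~Liang, Z.~Liu, and M.~Zervos, \emph{Singular stochastic control problems motivated by the optimal sustainable exploitation of an ecosystem}, SIAM J. Control Optim. \textbf{63} (2025), 2029--2052.

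\bibitem[Mot59]{Mot59}
M.~Motoo, \emph{Proof of the law of iterated logarithm through diffusion equation}, Ann. Inst. Statist. Math. \textbf{10} (1959), 21--28.

\bibitem[Pro05]{Pro05}
P.~E. Protter, \emph{Stochastic integration and differential equations}, 2nd ed., Springer, 2005.

\end{thebibliography}

\end{document}
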